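# The circular law from the Cauchy–Binet formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the circular law for matrices with i.i.d. complex entries of mean zero and variance one. The characteristic polynomial is bounded above by its second moment. The matching lower bound comes from the Cauchy–Binet formula and the symmetry of the rows. The proof uses no singular values, resolvents, nets or Gaussian comparison.

## 1. Introduction

Let $\xi$ be a complex random variable with $\mathbb E\xi=0$ and $\mathbb E|\xi|^2=1$. Let $X=(x_{ij})$ be an $n\times n$ matrix of independent copies of $\xi$. Let $\mu_n$ be the empirical distribution of the eigenvalues of $X/\sqrt n$, and let $\mu$ be the uniform distribution on the unit disc.

**Theorem 1.** *For every bounded continuous $f:\mathbb C\to\mathbb R$,*
$$\mathbb E\left|\int f\,d\mu_n-\int f\,d\mu\right|\longrightarrow0 .$$
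*In particular, $\mathbb E\mu_n\to\mu$ weakly.*

The main theorem of Götze and Tikhomirov [GT07] is the last assertion for sub-Gaussian $\xi$. We need no tail assumption. Sections 2–4 contain the whole proof. Section 5 adapts it to the companion theorem of [GT07] on sparse matrices.

### Previous work

Following Girko [Gi], Bai [Ba] proved the circular law under density and moment assumptions. These were successively removed in [GT07, PZ, TV08, GT10]. Tao and Vu [TV10] obtained the definitive result: almost sure convergence under the hypotheses of Theorem 1.

The standard proof, streamlined by Bordenave and Chafaï [BC], studies the singular values of $X/\sqrt n-zI$. It has three parts:

1. Find their limiting distribution and evaluate its logarithmic integral, through a cubic equation for the Stieltjes transform or by comparison with the Gaussian case.
2. Control the moderately small singular values, through a rate of convergence in part 1 or through Talagrand's inequality.
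3. Bound the least singular value.

There have been several simplifications.

- Jain [J] treats part 3 without nets or additive combinatorics.
- For sparse matrices, Sah, Sahasrabudhe and Sawhney [SSS] replace parts 2 and 3 by a random walk that tracks singular values as rows and columns are added. They retain part 1.
- Han and Song [HS] compare the determinant directly with its second moment, for general variance profiles. They use a fourth-moment expansion, concentration of the log-determinant and a replacement argument. Their Dini condition on $\xi$ excludes atoms, so their result does not cover random signs or the theorem of [GT07].

The preprint [BH] also proposes to omit part 3. Its Step III identifies a cutoff on the singular values with a cutoff on the distances from $z$ to the eigenvalues. These differ for non-normal matrices, so we do not use it as a benchmark.

### What is new

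The new contribution is the proof. We grow a $(k+h)\times k$ submatrix of $X-wI$ by one row and one column at a time, keeping the excess $h=\lfloor\sqrt n\rfloor$ fixed. Cauchy–Binet and symmetry show that, on average, step $k$ multiplies the Gram determinant by at least about $k$, whatever $w$ is. We start at $k\approx|w|^2$, where the mean value formula for the logarithm supplies a lower bound. The resulting product matches the second moment.

To my knowledge this argument, given in Section 3, is new. It replaces parts 1 and 2, and the only concentration inequality it needs is Chebyshev's. What remains of part 3 is a crude bound on distances between columns, which we prove in full by a classical argument of Komlós. We do not obtain almost sure convergence or a rate.

The other ideas have precedents. The reduction in Section 2 is Girko's, in the form used in [TV10]. The second-moment formula is classical (see [Ed]), and taking it as the target is also the strategy of [HS]. Growing the matrix by rows and columns appears in [SSS]. The lemmas of Section 4 are credited there.

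### Notation

Fix $R\ge1$. Let $z$ be uniformly distributed on the disc $\{|z|\le R\}$ and independent of $X$. Probabilities and expectations refer to both $X$ and $z$, and $n$ is always large. Put
$$w=\sqrt n\,z,\qquad A=X-wI,\qquad F_k=\prod_{j=1}^k\max(j,|w|^2).$$

For nonnegative random variables depending on $n$, write $Z\succeq Z'$ if
$$\mathbb P(Z\ge e^{-\varepsilon n}Z')\to1\quad\text{for every }\varepsilon>0.$$
This relation is transitive, and such inequalities can be multiplied. "With high probability" means with probability tending to $1$. Empty products and determinants equal $1$.

We use the mean value formula
$$\frac1{2\pi}\int_0^{2\pi}\log|\lambda-re^{i\theta}|\,d\theta=\log\max(|\lambda|,r).\tag{1}$$
We also use two standard expressions for the Gram determinant $\Gamma(B)=\det(B^*B)$ of a matrix $B$ with $k$ columns.

- *Base times height:* $\Gamma(B)$ is the product of the squared distances from each column to the span of the preceding columns.
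- *Cauchy–Binet:* $\Gamma(B)$ is the sum of the squared moduli of the $k\times k$ minors of $B$.

## 2. Reduction to the determinant

**Proposition 2.** *We have $F_n\succeq|\det A|^2$ and $|\det A|^2\succeq F_n$.*

*Proof of Theorem 1 from Proposition 2.* Define
$$U_n(z)=\int\log|z-\lambda|^2\,d\mu_n(\lambda)=\frac1n\log\frac{|\det A|^2}{n^n}.$$
Under $\mu$, the variable $|\lambda|^2$ is uniform on $[0,1]$ and the argument of $\lambda$ is independent and uniform. So (1) gives
$$U(z):=\int\log|z-\lambda|^2\,d\mu(\lambda)=\int_0^1\log\max(t,|z|^2)\,dt .$$
The quantity $\frac1n\log(F_n/n^n)$ is a Riemann sum for the last integral. Proposition 2 therefore says that $U_n(z)-U(z)\to0$ in probability.

For fixed $\lambda$ we have $\mathbb E(\log|z-\lambda|^2)^2\le C_R(1+|\lambda|^2)$. Schur's inequality gives
$$\mathbb E\int|\lambda|^2\,d\mu_n\le n^{-2}\sum_{i,j}\mathbb E|x_{ij}|^2=1.$$
Hence $\mathbb E\,U_n(z)^2\le2C_R$ by Cauchy–Schwarz. Since $U(z)$ is bounded, uniform integrability yields $\mathbb E|U_n(z)-U(z)|\to0$.

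Let $f$ be smooth and supported in $\{|z|<R\}$. Since $\Delta\log|\cdot|^2=4\pi\delta_0$,
$$\mathbb E\left|\int f\,d(\mu_n-\mu)\right|=\frac1{4\pi}\mathbb E\left|\int_{\mathbb C}(U_n-U)\,\Delta f\right|\le\frac{R^2}4\|\Delta f\|_\infty\,\mathbb E|U_n(z)-U(z)|\to0 .$$
As $R$ is arbitrary, this covers all smooth compactly supported $f$. Since $\mu_n$ and $\mu$ are probability measures, a cutoff and uniform approximation extend it to bounded continuous $f$. ∎

## 3. Proof of Proposition 2

Let $A_k$ be the top left $k\times k$ corner of $A$, and put
$$h=\lfloor\sqrt n\rfloor,\qquad N=n-h,\qquad m=\min\bigl(N,\lfloor|w|^2\rfloor\bigr).$$
The index $m$ depends only on $|z|$. By its definition,
$$F_m=|w|^{2m},\qquad F_N=F_m\prod_{m<k\le N}k.$$

### Step 1. The upper bound

Expand $\det A_k$ as a polynomial in the $x_{ij}$. For $0\le j\le k$ there are $\binom kj(k-j)!=k!/j!$ monomials of degree $k-j$, each with coefficient $\pm w^j$. Each monomial is a product of distinct entries, so the monomials are orthonormal. Thus
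$$\mathbb E\bigl[\,|\det A_k|^2\bigm|z\,\bigr]=\sum_{j=0}^k|w|^{2j}\,\frac{k!}{j!}\le(n+1)F_k ,\tag{2}$$
because each term is at most $F_k$. Markov's inequality gives $F_n\succeq|\det A|^2$.

### Step 2. The lower bound at size $m$

Let $T=\log(|\det A_m|^2/|w|^{2m})$, and write $T^\pm$ for its positive and negative parts. Fix $X$ and $|z|$, and apply (1) to each eigenvalue of the $m\times m$ corner of $X$. This shows that the average of $T$ over $\arg z$ is nonnegative. Hence, by Jensen's inequality and (2),
$$\mathbb ET^-\le\mathbb ET^+\le\mathbb E\log(1+e^T)\le\log(n+2).$$
Markov's inequality applied to $T^-$ gives
$$|\det A_m|^2\succeq F_m.\tag{3}$$

### Step 3. Growing the matrix

For $0\le k\le N$, let $B_k$ be the $(k+h)\times k$ submatrix of $A$ with
$$\text{rows }\{1,\dots,k\}\cup\{N+1,\dots,n\}\quad\text{and columns }\{1,\dots,k\}.$$
Put $V_k=\Gamma(B_k)$. By Cauchy–Binet, $V_k\ge|\det A_k|^2$. In particular $V_k>0$ almost surely, since $z$ has a density.

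For $k\ge1$, let $B_k^{(i)}$ be $B_k$ with row $i$ deleted. We compute $\Gamma(B_k^{(k)})$ in two ways.

First, every $k\times k$ minor of $B_k$ omits exactly $h$ rows. Summing over all $k+h$ rows, Cauchy–Binet therefore gives
$$\sum_i\Gamma(B_k^{(i)})=hV_k .$$
Given $z$, the law of $B_k$ is unchanged when the same permutation of $\{1,\dots,k\}$ is applied to its rows and its columns. So the ratios $\Gamma(B_k^{(i)})/V_k$, $1\le i\le k$, have the same conditional mean, and this mean is at most $h/k$. That is,
$$Q_k:=\frac kh\cdot\frac{\Gamma(B_k^{(k)})}{V_k}\qquad\text{satisfies}\qquad\mathbb E[Q_k\mid z]\le1.\tag{4}$$

Second, deleting row $k$ removes the only entry of column $k$ that involves $w$. So $B_k^{(k)}$ consists of $B_{k-1}$ followed by a column $y_k$ of independent copies of $\xi$, and $y_k$ is independent of $B_{k-1}$. Let $H_{k-1}$ be the column space of $B_{k-1}$, which almost surely has codimension $h$. Base times height gives
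$$\Gamma(B_k^{(k)})=hY_kV_{k-1},\qquad\text{where}\quad Y_k:=\frac1h\operatorname{dist}(y_k,H_{k-1})^2.$$

Comparing the two expressions, we obtain the key identity
$$Q_kV_k=k\,Y_kV_{k-1}.$$
Use $Q_k\le e^{Q_k-1}$ and multiply over $m<k\le N$. This gives
$$V_N\ \ge\ V_m\,\frac{F_N}{F_m}\,e^{-nS}\prod_{m<k\le N}Y_k,\qquad\text{where}\quad S:=\frac1n\sum_{m<k\le N}(Q_k-1).\tag{5}$$
Clearly $S\ge-1$. Since $m$ is a function of $z$, (4) gives $\mathbb ES\le0$.

### Step 4. Conclusion

Each $Y_k$ has mean $1$, and $B_N$ is $A$ with only its last $h$ columns removed. Section 4 checks that neither the $Y_k$ nor these last columns cause a loss on the exponential scale:
$$\prod_{m<k\le N}Y_k\succeq1,\tag{6}$$
$$|\det A|^2\succeq V_N.\tag{7}$$
We also have $V_m\succeq F_m$ by (3), and $F_N\succeq F_n$ because $F_n/F_N\le(R^2n)^h$. Combining these facts with (5) and Step 1 gives
$$F_n\ \succeq\ |\det A|^2\ \succeq\ e^{-nS}F_n .\tag{8}$$

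Comparing the two ends of (8) shows that $S^-\to0$ in probability. Since $S^-\le1$ and $\mathbb ES\le0$, it follows that
$$\mathbb ES^+\le\mathbb ES^-\to0.$$
Thus $e^{-nS}\succeq1$, and (8) gives $|\det A|^2\succeq F_n$. ∎

## 4. The two error terms

Let $\xi'$ be an independent copy of $\xi$. Since $\xi$ is not constant, we can fix $b>0$ such that
$$q:=\mathbb P(|\xi-\xi'|>2b)>0.$$
For every $u\in\mathbb C$ we have $\mathbb P(|\xi-u|\le b)^2\le1-q$, and hence
$$\mathbb P(|\xi-u|\le b)\le e^{-q/2}.\tag{9}$$

We need two classical lemmas. In both, $y$ is a vector of $d\le n$ independent copies of $\xi$. Lemma 3(a) is a metric form of an observation of Odlyzko [O]. Lemma 3(b) is the usual variance computation (compare [TV06]). Lemma 4 is a case of the Kolmogorov–Rogozin inequality, proved by Erdős's argument [Er].

**Lemma 3.** *Let $H\subset\mathbb C^d$ be a subspace of codimension at least $j\ge1$.*

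*(a) For every $u\in\mathbb C^d$,*
$$\mathbb P\bigl(\operatorname{dist}(y+u,H)\le b/\sqrt n\bigr)\le e^{-qj/2}.$$

*(b) Let $0<\varepsilon<1$, and choose $L$ with $\mathbb E\min(|\xi|^2,L)\ge1-\varepsilon/2$. Then*
$$\mathbb P\bigl(\operatorname{dist}(y,H)^2\le(1-\varepsilon)j\bigr)\le\frac{8(L+2)}{\varepsilon^2j}.$$

*Proof.* Enlarge $H$ so that its codimension is exactly $j$.

(a) Write $H=\ker M$ for a $j\times d$ matrix $M$. Choose a $j\times j$ submatrix whose determinant has the largest modulus, and multiply $M$ on the left by its inverse. The chosen columns now form the identity, and by Cramer's rule every entry of $M$ has modulus at most $1$.

The rows of $M$ thus have norm at most $\sqrt n$. On the event in question, all $j$ coordinates of $M(y+u)$ therefore have modulus at most $b$. Condition on the coordinates of $y$ outside the chosen columns. The coordinates of $M(y+u)$ become independent translates of $\xi$, and (9) applies.

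(b) Let $\Pi$ be the orthogonal projection onto $H^\perp$, so that $\sum_i\Pi_{ii}=\sum_{i,l}|\Pi_{il}|^2=j$. Then
$$\operatorname{dist}(y,H)^2\ \ge\ \sum_i\Pi_{ii}\min(|y_i|^2,L)+\sum_{i\ne l}\Pi_{il}\,\overline{y_i}\,y_l .$$
The first sum has mean at least $(1-\varepsilon/2)j$ and variance at most $Lj$. The second has mean zero and variance at most $2j$, because terms belonging to different pairs $\{i,l\}$ are orthogonal. The total variance is at most $2(L+2)j$. Apply Chebyshev's inequality. ∎

**Lemma 4.** *If at least $K$ coordinates of $v\in\mathbb C^d$ have modulus at least $\tau>0$, then for every $u\in\mathbb C$,*
$$\mathbb P\Bigl(\Bigl|\sum_iv_iy_i-u\Bigr|\le\frac{b\tau}2\Bigr)\le\frac6{\sqrt{qK}}.$$

*Proof.* We may assume $qK\ge1$. Generate each $y_i$ by sampling two independent copies of $\xi$ and choosing one with a fair coin. By Chebyshev's inequality, except with probability at most $4/(qK)$, there are at least $qK/2$ indices for which the two possible values of $v_iy_i$ differ by more than $2b\tau$. Among these we can find $\ell\ge qK/4$ indices at which the real parts all differ by more than $b\tau$, or the imaginary parts all do. Say it is the real parts.

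Condition on everything except these $\ell$ coins. Encode an outcome by the set of coins that choose the larger real part. If one such set strictly contains another, the corresponding sums differ by more than $b\tau$. So the outcomes in our event form an antichain. By Sperner's theorem their probability is at most $2^{-\ell}\binom{\ell}{\lfloor\ell/2\rfloor}\le\ell^{-1/2}$. The total is at most $4/(qK)+2/\sqrt{qK}\le6/\sqrt{qK}$. ∎

### Proof of (6)

Fix $0<\varepsilon<1$, and apply Lemma 3 to $y_k$ conditionally on $B_{k-1}$, with $j=h$.

By part (a), with probability at least $1-ne^{-qh/2}$ we have $Y_k\ge b^2/(nh)\ge n^{-2}$ for all $1\le k\le N$. By part (b), the expected number of $k$ with $Y_k\le1-\varepsilon$ is at most
$$\frac{8(L+2)n}{\varepsilon^2h}=o(n^{0.9}).$$
So with high probability there are at most $n^{0.9}$ such indices, and
$$\prod_{m<k\le N}Y_k\ge(1-\varepsilon)^n\,n^{-2n^{0.9}}.$$
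Since $\varepsilon$ is arbitrary, (6) follows. ∎

### Proof of (7)

This adapts Komlós's argument that a random matrix is nonsingular [K]. We condition on $z$; all bounds are uniform in $|z|\le R$.

Let $a_1,\dots,a_n$ be the columns of $A$, and let $d_k$ be the distance from $a_k$ to the span of $a_1,\dots,a_{k-1}$. Then
$$|\det A|^2=V_N\prod_{k>N}d_k^2 .$$
As $h\log n=o(n)$, it suffices to show that with high probability every $d_k$ exceeds $n^{-10}$.

Put $\delta_n=\mathbb P(d_n\le n^{-10})$. The distance $d_k$ is at least the distance from $a_k$ to the span of all the other columns, which by symmetry has the same law as $d_n$. Also, Lemma 3(a) applies to $d_k$ with $j=n-k+1$. Hence
$$\mathbb P\Bigl(\min_kd_k\le n^{-10}\Bigr)\le\sum_{j=1}^n\min\bigl(\delta_n,e^{-qj/2}\bigr).\tag{10}$$
By dominated convergence, it remains to show that $\delta_n\to0$.

Let $r_1,\dots,r_n\in\mathbb C^{n-1}$ be the rows of the matrix $(a_1,\dots,a_{n-1})$. Choose, as a measurable function of this matrix, a unit vector $v$ with $\sum_iv_ir_i=0$. Its conjugate is orthogonal to $a_1,\dots,a_{n-1}$, so
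$$d_n\ge\Bigl|\sum_iv_ix_{in}-wv_n\Bigr|.\tag{11}$$

Let $\mathcal E$ be the event that every $r_i$ has norm at most $n^2$ and lies at distance more than $b/\sqrt n$ from the span of any $h$ other rows. Markov's inequality, Lemma 3(a) and a union bound give
$$\mathbb P(\mathcal E^c)\le(1+R^2)n^{-2}+n^{h+1}e^{-q(n-1-h)/2}=O(n^{-2}).\tag{12}$$

Suppose $\mathcal E$ holds. Let $v_i$ be a coordinate of largest modulus, so that $|v_i|\ge n^{-1/2}$. Let $J$ index the next $h$ largest coordinates, and put $\tau=\min_{l\in J}|v_l|$. Then
$$\frac bn\le|v_i|\operatorname{dist}\bigl(r_i,\operatorname{span}(r_l:l\in J)\bigr)\le\Bigl\|\sum_{l\notin J\cup\{i\}}v_lr_l\Bigr\|\le n^3\tau .$$
So on $\mathcal E$, at least $h$ coordinates of $v$ have modulus at least $bn^{-4}$.

The last column of $X$ is independent of $v$ and $\mathcal E$. Applying Lemma 4 to (11) gives
$$\delta_n\le\frac6{\sqrt{qh}}+O(n^{-2})\to0 .$$
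This proves (7) and completes the proof of Theorem 1. ∎

## 5. Supplement: sparse matrices

The companion theorem of [GT07] concerns sub-Gaussian entries that are each retained with probability $p=p_n$, where $np^4\to\infty$. It is contained in the following statement. The range $np\to\infty$, $p\to0$ is known by longer arguments [RT, SSS].

**Theorem 5.** *Let $\zeta$ be a fixed complex random variable of mean zero and variance one. Let $\eta$ be an independent Bernoulli variable with parameter $p=p_n\ge n^{-1/4}$. Then Theorem 1 holds with $\xi=\eta\zeta/\sqrt p$.*

*Proof.* The variable $\xi$ has mean zero and variance one, so Sections 2 and 3 are unchanged. We only have to check (6) and (7).

Choose $b,c>0$ such that $\mathbb P(|\zeta|>2b)\ge c$ and $\mathbb P(|\zeta-\zeta'|>2b)\ge c$, where $\zeta'$ is an independent copy of $\zeta$. Then $q\ge cp\ge cn^{-1/4}$. In Lemma 3(b) we may take $L=L_0/p$, where $L_0$ depends only on $\zeta$ and $\varepsilon$. With these values, the proof of (6), the bounds (10)–(12), and the conclusion about $v$ on $\mathcal E$ hold as written.

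The right side of (10) is at most $n^{0.3}\delta_n+o(1)$. So for (7) it suffices to show that $\delta_n=o(n^{-0.3})$. We do this by showing that $v$ has more large coordinates, again conditionally on $z$.

Suppose that $\mathcal E$ holds and that fewer than $n^{0.9}$ coordinates of $v$ have modulus at least $n^{-9}$. Round the real and imaginary parts of each coordinate towards zero to a multiple of $n^{-9}$. The resulting vector $v'$ satisfies
$$\Bigl\|\sum_iv_i'r_i\Bigr\|\le2n^{-6}.\tag{13}$$
It belongs to the deterministic set $\mathcal N$ of grid vectors of norm at most $1$ that have fewer than $n^{0.9}$ nonzero coordinates and at least $h$ coordinates of modulus at least $bn^{-4}/2$. This set has size at most $\exp(O(n^{0.9}\log n))$.

For a fixed $v'\in\mathcal N$, the $n-1$ coordinates of $\sum_iv'_ir_i$ are independent. By Lemma 4, each has modulus at most $2n^{-6}$ with probability at most $6/\sqrt{qh}\le1/2$. So the probability that some $v'\in\mathcal N$ satisfies (13) is at most $|\mathcal N|\,2^{-(n-1)}=O(n^{-2})$.

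Therefore, outside an event of probability $O(n^{-2})$, at least $n^{0.9}$ coordinates of $v$ have modulus at least $n^{-9}$. Applying Lemma 4 to (11) now gives
$$\delta_n\le\frac6{\sqrt{qn^{0.9}}}+O(n^{-2})=O(n^{-0.325}),$$
as required. ∎
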